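\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\x}{\bar x}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oo}{so^{\mathrm{odd}}}
\renewcommand{\oe}{o^{\mathrm{even}}}
\renewcommand{\sp}{sp}
\newcommand{\tp}{^{\mathrm{top}}}

\begin{document}

\title{Nearly symmetric shapes and the converse of skew Schur polynomial factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer and Fischer proved that a skew Schur polynomial in $x_1^{\pm1},\dots,x_n^{\pm1}$ is a product of two skew classical group characters if both of its partitions are self-complementary. We show that this symmetry may be broken in one arbitrary place. Our main result is the converse: whenever the dual Jacobi--Trudi matrix has no zero entry, every other shape gives an irreducible polynomial. This determines all reducible minors of the generic symmetric Toeplitz matrix, and the condition on the entries cannot be dropped. For straight shapes we go beyond this range. For every $n$ we find all identities of the two types given by Ayyer and Behrend, and for every $n\ge4$ we decide irreducibility for almost all partitions.
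\end{abstract}

\maketitle

\section{Introduction}

Evaluating a \emph{Schur polynomial} at variables that come in reciprocal pairs restricts a character of the general linear group to a symplectic or orthogonal group. Ciucu and Krattenthaler \cite{CK} proved that for rectangles the result is a product of two classical characters. Ayyer and Behrend \cite{AB} extended this to self-complementary partitions, and Ayyer and Fischer \cite{AF} extended it to skew shapes. We ask how much of the symmetry is needed.

Let $\x=x^{-1}$ and $X=(x_1,\x_1,\dots,x_n,\x_n)$. For partitions $\alpha,\beta$ with $l$ parts put
\[
\langle\beta,\alpha\rangle=(\beta_1,\dots,\beta_l,-\alpha_l,\dots,-\alpha_1)+K,
\]
where $K$ is a large integer, the same for the inner and the outer shape. If $\alpha$ has $m+n$ parts and $\gamma$ has $m$ parts, then \cite[Theorem~1.2]{AF} states that
\begin{align}
s_{\langle\alpha+1,\alpha\rangle/\langle\gamma+1,\gamma\rangle}(X)&=\sp_{\alpha/\gamma}\,\oe_{(\alpha+1)/(\gamma+1)},\label{af1}\\
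s_{\langle\alpha,\alpha\rangle/\langle\gamma,\gamma\rangle}(X)\prod_{i=1}^n(x_i^{1/2}+\x_i^{1/2})&=\oo_{\alpha/\gamma}\,\oe_{(\alpha+\frac12)/(\gamma+\frac12)}.\label{af2}
\end{align}
Here the characters on the right are evaluated at $x_1,\dots,x_n$.

The first identity belongs to a larger family. For a partition $\alpha$ with $l$ parts, let
\[
\alpha^{(i)}=(\alpha_1+1,\dots,\alpha_{i-1}+1,\alpha_{i+1},\dots,\alpha_l,0)\quad(1\le i\le l),\qquad \alpha^{(l+1)}=\alpha+1 .
\]

\begin{thm}\label{family}
Let $\alpha,\gamma$ be as above, $1\le i\le m+n+1$ and $1\le j\le m+1$. If at least one of $i,j$ takes its largest value, then
\[
s_{\langle\alpha^{(i)},\alpha\rangle/\langle\gamma^{(j)},\gamma\rangle}(X)=2^{-[j\le m]}\,\sp_{\alpha/\gamma}\,\oe_{\alpha^{(i)}/\gamma^{(j)}} .
\]
\end{thm}

In the main theorem we also allow $X=(x_1,\x_1,\dots,x_n,\x_n,1)$, and $N\in\{2n,2n+1\}$ is the length of $X$. To a skew shape $\lambda/\mu$ and an integer $k\ge\lambda_1$ we attach the $k$-element sets
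\begin{equation}\label{AB}
A=\{\tfrac N2+i-\lambda_i':1\le i\le k\},\qquad B=\{j-\mu_j':1\le j\le k\}.
\end{equation}

\begin{defi}
The pair $(A,B)$ is \emph{nearly symmetric with center $c$} if
\[
|A\setminus(2c-A)|+|B\setminus(2c-B)|\le1 .
\]
An element counted on the left is called \emph{unpaired}.
\end{defi}

The shapes in \eqref{af1} and \eqref{af2} have no unpaired element. Irreducibility refers to the ring $\Lambda$ of complex Laurent polynomials that are invariant under permutations and inversions of $x_1,\dots,x_n$. All factors above lie in $\Lambda$, once the last character in \eqref{af2} is divided by the product on the left.

\begin{thm}\label{main}
Let $k\ge2$.
\begin{enumerate}
\item If $(A,B)$ is nearly symmetric, then $s_{\lambda/\mu}(X)$ is a constant times the product of the two determinants in Lemma~\ref{block}, of orders $\lceil k/2\rceil$ and $\lfloor k/2\rfloor$.
\item Suppose that
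\begin{equation}\label{range}
\lambda_k'-\mu_1'\ge k-1\qquad\text{and}\qquad\lambda_1'-\mu_k'\le N-k+1 .
\end{equation}
Then $s_{\lambda/\mu}(X)$ is reducible if and only if $(A,B)$ is nearly symmetric. In that case both determinants are irreducible.
\end{enumerate}
\end{thm}

Condition \eqref{range} says that the dual Jacobi--Trudi matrix has no zero entry. Raising $n$ and all $\lambda_i'$ by $1$ does not change $A$ and $B$, and after finitely many such steps \eqref{range} holds. So the nearly symmetric pairs are \emph{exactly} those that give a factorization for all large $n$. Example~\ref{sharp} shows that the theorem fails when the two bounds in \eqref{range} are relaxed by one.

The next two results concern straight shapes and $N=2n$, and they do not assume \eqref{range}. For partitions with $2n$ parts, write $\lambda\sim\kappa$ if $\lambda$ arises from $\kappa$ by adding a constant to all parts, or by complementing in a rectangle with $2n$ rows. Neither operation changes $s_\kappa(X)$.

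\begin{thm}\label{straight}
Let $n\ge1$, let $\lambda$ have $2n$ parts, and let $\alpha,\beta$ have $n$ parts.
\begin{enumerate}
\item We have $s_\lambda(X)=\sp_\alpha\,\oe_\beta$ if and only if $\beta=\alpha^{(i)}$ for some $i$ and $\lambda\sim\langle\beta,\alpha\rangle$.
\item We have $s_\lambda(X)\prod_i(x_i^{1/2}+\x_i^{1/2})=\oo_\alpha\,\oe_{\beta+\frac12}$ if and only if $\beta=\alpha$ and $\lambda\sim\langle\alpha,\alpha\rangle$.
\end{enumerate}
\end{thm}

\begin{thm}\label{generic}
Let $n\ge4$, let $\lambda$ have $2n$ parts, and put $l_r=\lambda_r+2n-r$ and $g_r=l_r-l_{r+1}$. Suppose that none of $g_{n-2},\dots,g_{n+2}$ divides any other of the differences $l_r-l_s$, $r<s$. Then $s_\lambda(X)$ is reducible if and only if all but at most one of the $l_r$ are congruent modulo some $e\ge2$.
\end{thm}

If the $g_r$ are chosen uniformly from $\{1,\dots,M\}$, each forbidden divisibility has probability $O(M^{-1}\log M)$. The hypothesis therefore holds for almost all $\lambda$. We have not been able to settle all remaining straight shapes: it is open whether, for $n\ge3$, near symmetry and the congruence condition are the only causes of reducibility.

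The factorizations above are close to earlier work, and the converses are our main contribution. The case $m=0$, $i=1$ of Theorem~\ref{family} follows from \cite[Theorem~2]{AB}, and some straight cases with $N$ odd are in \cite[Theorem~3]{AB}. We use the block manipulation of that paper, applied to the determinants of Albion, Fischer, H\"ongesberg and Schreier-Aigner \cite{AFHS}. Byun, Ciucu and Lee \cite[Theorem~2.1(b)]{BCL} proved an analogous factorization for matchings of a symmetric graph with one boundary vertex removed. The link between $s_{\lambda/\mu}(X)$ and symmetric Toeplitz minors appears in \cite{AGMM}. For independent variables, irreducibility was studied in \cite{BRW,DZ,Raj14}. Mar\'in \cite{Mar} proved a converse of another kind, on the vanishing of $s_\lambda(x_1^{\pm1},\dots,x_n^{\pm1},1,-1)$. Section~\ref{sec_straight} shares with \cite{Mar,Raj14} the use of terms of highest degree.

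\subsection*{Structure of the paper}
Section~\ref{sec_det} expresses the characters as determinants, and Section~\ref{sec_block} proves the factorizations. In Section~\ref{sec_roots} we use Newton polygons to show that a large family of solutions of $u(z)w(\bar z)+u(\bar z)w(z)=0$ forces near symmetry. In Section~\ref{sec_converse} we obtain such a family from any factorization. Section~\ref{sec_straight} treats straight shapes.

\subsection*{Conventions}
Partitions may have zero parts, $\lambda'$ is the conjugate of $\lambda$, and $[\,\cdot\,]$ is the Iverson bracket. Unless stated otherwise, sets that index rows or columns are listed increasingly. The \emph{gaps} of a finite set of numbers are the differences of consecutive elements, from left to right.

\section{Group characters as Toeplitz determinants}\label{sec_det}

For a family $t_r=t_{-r}$, put
\[
T(A,B)=\det_{a\in A,\,b\in B}(t_{a-b}),\qquad T^\pm(P,Q)=\det_{p\in P,\,q\in Q}(t_{p-q}\pm t_{p+q}).
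\]
Since $e_r(X)=e_{N-r}(X)$, we may take $t_r=e_{N/2-r}(X)$. The dual Jacobi--Trudi formula then reads
\begin{equation}\label{JT}
s_{\lambda/\mu}(X)=T(A,B).
\end{equation}
With this choice $t_{N/2}=1$, and $t_r=0$ for $r>N/2$. The $t_r$ with $0\le r<N/2$ are $e_1(X),\dots,e_n(X)$, which generate $\Lambda$ freely. Condition \eqref{range} is equivalent to $|a-b|\le N/2$ for all $a\in A$ and $b\in B$.

For a partition $\alpha$ with $l$ parts and $K\ge\alpha_1$, let
\begin{align*}
P^-_\alpha&=\{l+r-\alpha'_r:1\le r\le K\}=\{1,\dots,l+K\}\setminus\{\alpha_r+l-r+1:1\le r\le l\},\\
P^+_\alpha&=\{l+r-1-\alpha'_r:1\le r\le K+1\}=\{0,\dots,l+K\}\setminus\{\alpha_r+l-r:1\le r\le l\}.
\end{align*}
Let $N=2n$, let $\alpha,\beta$ have $m+n$ parts, and let $\gamma,\delta$ have $m$ parts. By \cite[Theorem~2.1]{AFHS}, the skew characters of Koike and Terada are
\begin{equation}\label{chars}
\sp_{\alpha/\gamma}=T^-(P^-_\alpha,P^-_\gamma),\qquad
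\oe_{\beta/\delta}=2^{-[0\in P_\delta^+]}\,T^+(P^+_\beta,P^+_\delta).
\end{equation}
This also fixes our normalization. Each determinant vanishes if the inner shape is not contained in the outer one.

\section{Block triangular form and proofs of Theorems~\ref{family} and \ref{main}(1)}\label{sec_block}

Translating $A$ and $B$ together does not change $T(A,B)$, so we may take the center to be $0$. For $E\in\{A,B\}$, start with
\[
E^-=\{e>0:\pm e\in E\},\qquad E^+=E^-\cup(E\cap\{0\}).
\]
If $E$ has an unpaired element, adjoin its absolute value to $E^+$ when $k$ is odd and to $E^-$ when $k$ is even. In all cases $|E^+|=\lceil k/2\rceil$ and $|E^-|=\lfloor k/2\rfloor$.

\begin{lem}\label{block}
If $(A,B)$ is nearly symmetric with center $0$, then, for indeterminates $t_r=t_{-r}$,
\[
T(A,B)=2^{-[0\in A\cup B]}\,T^+(A^+,B^+)\,T^-(A^-,B^-).
\]
\end{lem}

\begin{proof}
After transposing we may assume $B=-B$. Replace the columns $q,-q$ by their sum and difference, and double the column $0$ if it is present. Row $a$ now consists of the blocks $(t_{a-q}+t_{a+q})_{q\in B^+}$ and $(t_{a-q}-t_{a+q})_{q\in B^-}$. The first is even in $a$ and the second is odd. Next replace each pair of rows $p,-p$ by its sum and difference. Then every row, except possibly the unpaired one, is supported in a single block. The matrix is block triangular, and the identity follows up to a constant factor.

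To find the constant, give $t_r$ the weight $r^2$. By the rearrangement inequality, the heaviest term of $T(A,B)$ is the antidiagonal one, with coefficient $(-1)^{\lfloor k/2\rfloor}$. The heaviest monomial of $T^\pm(P,Q)$ is $\prod_rt_{p_r+q_r}$. Its coefficient is $(-1)^{\lfloor k/2\rfloor}$ in $T^-(A^-,B^-)$ and $2^{[0\in A\cup B]}$ in $T^+(A^+,B^+)$.
\end{proof}

Together with \eqref{JT}, this proves Theorem~\ref{main}(1).

\begin{proof}[Proof of Theorem~\ref{family}]
Put $\beta=\alpha^{(i)}$, $\delta=\gamma^{(j)}$ and $k=2K+1$. The outer shape $\lambda$ has $\lambda'_{K+r}=\beta'_r$ and $\lambda'_{K+1-r}=2(m+n)-\alpha'_r$, and similarly for the inner shape. After subtracting $K+1-m$, the sets \eqref{AB} become
\[
A=P^+_\beta\cup(-P^-_\alpha),\qquad B=P^+_\delta\cup(-P^-_\gamma).
\]
The set $P^+_\beta$ consists of $P^-_\alpha$ and one further element. This element is $0$ if $i$ is maximal, and $\alpha_i+m+n-i+1$ otherwise. The sets $P^+_\delta$ and $P^-_\gamma$ are related in the same way. Thus $(A,B)$ is nearly symmetric, $0\in A\cup B$, and $0\in B$ exactly when $j=m+1$. Now combine Lemma~\ref{block} with \eqref{chars}.
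\end{proof}

\section{Counting roots}\label{sec_roots}

Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $\C$. For $g\in\Omega(z)$ write $\bar g(z)=g(1/z)$. Roots are taken in $\Omega\setminus\{0\}$ and counted with multiplicity. For a finite set $E\subset\Z$, let $\Omega^E$ and $\C^E$ be the spaces of Laurent polynomials with exponents in $E$. This section proves the following.

\begin{prop}\label{key}
Let $A,B\subset\Z$ have $k$ elements each, and let $\rho\in\Omega(z)$ satisfy $\rho\bar\rho=1$. Suppose that the spaces
\[
U=\{u\in\Omega^A:u=\rho\bar u\},\qquad W=\{w\in\Omega^B:w=-\rho\bar w\}
\]
have dimensions $i,j\ge1$. Let $f$ be the transcendence degree of the field generated over $\C$ by the roots of $\rho$. If $i+j+f\ge k$, then $(A,B)$ is nearly symmetric.
\end{prop}

\subsection{Two easy cases}
We have $\rho(1)=\pm1$. Replacing $(A,B,\rho)$ by $(B,A,-\rho)$ if necessary, we assume $\rho(1)=-1$. Let $p$ be the monic polynomial with the same roots as $\rho$. Then $p$ and $\bar p$ have no common root, $p(1)\ne0$, and $\rho=-z^\nu p/\bar p$ for some $\nu\in\Z$. Hence
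\begin{equation}\label{UW}
U=\{p\sigma\in\Omega^A:\sigma=-z^\nu\bar\sigma\},\qquad W=\{p\sigma\in\Omega^B:\sigma=z^\nu\bar\sigma\},
\end{equation}
where $\sigma$ runs over Laurent polynomials. The roots of such a $\sigma$ are invariant under inversion, and every $u\in U$ vanishes at $1$. Put $2c=\nu+\deg p$. The lowest and highest exponents of any nonzero element of $U$ or $W$ add up to $2c$. Fix algebraically independent roots $\xi_1,\dots,\xi_f$ of $p$.

Let $V_E^\pm=\{g\in\C^E:g=\pm z^{2c}\bar g\}$. The set $E$ has $|E|-\dim V^+_E-\dim V_E^-$ unpaired elements, and $\dim V_E^+-\dim V_E^-\in\{0,1\}$. So $(A,B)$ is nearly symmetric with center $c$ as soon as
\begin{equation}\label{crit}
\dim V_A^-+\dim V_B^+\ge k\qquad\text{or}\qquad\dim V_A^++\dim V_B^-\ge k .
\end{equation}

\begin{lem}\label{easy}
Condition \eqref{crit} holds if $f=0$, or if $p=\prod_{r=1}^f(z^d-\xi_r^d)$ for some $d\ge1$.
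\end{lem}

\begin{proof}
Choose bases of $U$ and $W$ with distinct highest exponents. The extreme exponents of each basis element are mirror images in $c$, and they are distinct for elements of $U$. Thus $\dim V_A^-\ge i$ and $\dim V_B^+\ge j$, which settles the case $f=0$.

In the second case $p$ is a generic monic polynomial of degree $f$ in $z^d$. The conditions \eqref{UW} are linear systems for $\sigma$, and their ranks cannot increase when $p$ is specialized. Write $f=2h+\epsilon$ with $\epsilon\in\{0,1\}$, and specialize $p$ to
\[
(z^d-1)^\epsilon\prod_{r=1}^h(z^d-y_r^d)(z^d-y_r^{-d}),\qquad y_1,\dots,y_h\in\C\setminus\{0\}.
\]

If $\epsilon=0$, we obtain subspaces of $V_A^-$ and $V_B^+$, of dimensions at least $i$ and $j$, that vanish at $y_1,\dots,y_h$. These points are arbitrary, so $\dim V_A^-\ge i+h$ and $\dim V_B^+\ge j+h$.

If $\epsilon=1$, the subspaces lie in $V_A^+$ and $V_B^-$, and they also vanish at $1$. On $V_A^+$ this is one more nontrivial condition. So $\dim V_A^+\ge i+h+1$ and $\dim V_B^-\ge j+h$.
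\end{proof}

From now on $f\ge1$.

\subsection{Newton polygons}
We use real valuations $v$ of $\Omega$ that are trivial on $\C$, and two standard facts. First, $v$ can be prescribed arbitrarily on algebraically independent elements. More generally, a valuation of a subfield extends to $\Omega$ with arbitrary values on elements that are algebraically independent over that subfield.

Second, call the valuations of the roots of a Laurent polynomial its \emph{levels}. By the Newton polygon, a nonzero element of $\Omega^E$ has at most $|E|-1$ distinct levels. If it has exactly $|E|-1$, we call it \emph{full}. Then all its $|E|$ coefficients give vertices of the polygon, and the number of roots at the $r$-th largest level is the $r$-th gap of $E$.

Choose distinct nonzero values $v(\xi_r)$, and extend $v$ to the field generated by the roots of $p$. Take $\eta_1,\eta_2,\dots$ algebraically independent over this field. Give them distinct positive values such that no $\pm v(\eta_r)$ is a level of $p$.

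Some nonzero $u\in U$ vanishes at $\eta_1,\dots,\eta_{i-1}$. By \eqref{UW}, its levels include $0$, the $v(\xi_r)$, and $\pm v(\eta_1),\dots,\pm v(\eta_{i-1})$. Likewise some nonzero $w\in W$ has the levels $v(\xi_r)$ and $\pm v(\eta_1),\dots,\pm v(\eta_{j-1})$. Therefore
\[
f+2i\le k,\qquad f+2j\le k+1 .
\]
Since $i+j+f\ge k$, we get $i+j+f=k$ and $j\in\{i,i+1\}$. If $j=i$, put $(g,E)=(u,A)$. If $j=i+1$, put $(g,E)=(w,B)$. For every choice of $v$ as above, $g$ is full and has only the levels listed.

\begin{lem}\label{ap}
If $E$ is an arithmetic progression, then $(A,B)$ is nearly symmetric.
\end{lem}

\begin{proof}
Let $d$ be the common gap. The roots of $g$, and those of $\rho=\pm g/\bar g$, are invariant under multiplication by $d$-th roots of unity. At each level $g$ has exactly $d$ roots. At level $v(\xi_r)$ these are the roots of $z^d-\xi_r^d$, and they are roots of $p$. The only other possible level of $p$ is $0$, when $g=u$. There the roots of $g$ are those of $z^d-1$, and they are not roots of $p$ because $p(1)\neq0$. So Lemma~\ref{easy} applies.
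\end{proof}

\subsection{The case $j\ge2$}
Put $\ell=k-1-f$, so that $\lfloor\ell/2\rfloor=j-1\ge1$. Let $h_1,\dots,h_{\ell+1}$ be consecutive gaps of $E$, preceded by $s$ further gaps, where $0\le s\le f-1$. Choose $|v(\xi_r)|>2$ for $r\ge2$, with exactly $s$ of these values positive, and choose all $v(\eta_r)$ in the interval $(1,2)$.

The roots of $g$ at the levels $\pm v(\eta_r)$ are roots of $\sigma$, so these two levels carry equally many roots. Taking $v(\xi_1)=-2$, $2$ and $\frac12$ in turn gives
\[
h_a=h_{\ell+1-a},\qquad h_{a+1}=h_{\ell+2-a},\qquad h_a=h_{\ell+2-a}\qquad(1\le a\le\lfloor\ell/2\rfloor).
\]
Hence $h_1=\dots=h_{\ell+1}$. As $s$ is arbitrary, $E$ is an arithmetic progression, and Lemma~\ref{ap} applies.

\subsection{The case $i=j=1$}
Here $f=k-2$ and $k\ge3$. By Lemma~\ref{ap} we may assume that $A$ is not an arithmetic progression. Let $u=p\sigma$ and $w=p\sigma'$ span $U$ and $W$. Since $u$ has $k-2$ algebraically independent roots, it is, up to scaling, a generic point of the hyperplane $u(1)=0$ in $\Omega^A$. Let $g_r$ and $g_r'$ be the gaps of $A$ and $B$, and let $d=\gcd(g_1,\dots,g_{k-1})$.

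\emph{Step 1: $\sigma$ is $z^d-1$ times a monomial.} A root $\eta\notin\C$ of $\sigma$ would be algebraically independent together with $k-3$ of the $\xi_r$. A suitable valuation would then give $u$ these $k-3$ levels as well as $\pm v(\eta)$ and $0$, which is too many. A complex root of $u$ is, by genericity, a root of at least the same multiplicity of every $z^a-z^{a'}$ with $a,a'\in A$. So it is a simple root and a $d$-th root of unity. Conversely, the $d$-th roots of unity are roots of $u$. They are not roots of $p$, since $p$ is a polynomial in $z^d$ and $p(1)\ne0$.

\emph{Step 2: the gaps.} Let $g_s>d$. Choose nonzero $v(\xi_r)$ with distinct absolute values, exactly $s-1$ of them positive. Then $0$ is the $s$-th level of $u$, and $p$ has $g_s-d>0$ roots at this level. So $w$ is full, with the same levels as $u$. The levels of $\sigma'$ are symmetric about $0$, so its only possible level is $0$. Consequently
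\begin{equation}\label{samegaps}
g_r'=g_r\qquad\text{for all }r\ne s.
\end{equation}

Scale $u$ and $w$ so that the least valuation of a coefficient is $0$, and pass to the residue field. Up to monomials they become $1-z^{g_s}$ and $1+\kappa z^{g_s'}$, with $\kappa\ne0$. The extreme coefficients in $u\bar w+\bar uw=0$ give $\kappa=1$. By Step~1, $u$ divides $(z^d-1)w$. So by Gauss's lemma $1-z^{g_s}$ divides $(1-z^d)(1+z^{g_s'})$.

Let $\zeta$ be a primitive $g_s$-th root of unity. Then $\zeta^{g'_s}=-1$. It follows that $\zeta^2$ is not a root of $1+z^{g_s'}$, and so $\zeta^{2d}=1$. Thus $g_s=2d$ and $g_s'=(2h+1)d$ for some $h\ge0$.

In particular $g_s'\ne g_s$. Since \eqref{samegaps} holds for every index $s$ with $g_s>d$, there is only one such index. All other gaps of $A$ and $B$ equal $d$. Also $\min A+\max A=2c=\min B+\max B$, because $u$ and $w$ are full. If $h=0$, then $B$ is a progression with center $c$, and $A$ is such a progression with one interior term removed. This pair is nearly symmetric.

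\emph{Step 3: $h\ge1$ is impossible.} Put $y=z^d$. Up to scaling, $p$ is generic among the polynomials of degree at most $k-1$ in $y$ with equal coefficients at $y^{s-1}$ and $y^s$. After removing a monomial, $\sigma'=\sum_{r=0}^{2h}\sigma_ry^r$ with $\sigma_r=\sigma_{2h-r}$, and the coefficients of $y^s,\dots,y^{s+2h-1}$ in $p\sigma'$ vanish. This linear system for $\sigma'$ keeps a nonzero solution under every specialization of $p$.

Reversing the polynomials replaces $s$ by $k-s$, so we may assume $s\le k-2$. Specialize $p$ to $y^{s-1}(1+y/2)^2$. Then
\[
\sigma'\equiv\sigma_0(1+y/2)^{-2}\pmod{y^{2h+1}},
\]
so $\sigma_0=\sigma_{2h}=(2h+1)4^{-h}\sigma_0$. This forces $\sigma_0=0$ and $\sigma'=0$, a contradiction. Proposition~\ref{key} is proved.\qed

\section{The converse: Proof of Theorem~\ref{main}(2)}\label{sec_converse}

\begin{thm}\label{toeplitz}
Let $A,B\subset\frac12\Z$ have $k\ge2$ elements each, and let the $t_r=t_{-r}$ be indeterminates. Then $T(A,B)$ has at most two irreducible factors over $\C$, counted with multiplicity. It has two if and only if $(A,B)$ is nearly symmetric.
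\end{thm}

\begin{proof}
After doubling we may assume $A,B\subset\Z$. Let $R=\{|a-b|:a\in A,b\in B\}$ and $T=T(A,B)$. By the rearrangement inequality, the diagonal term is the unique lightest term for the weights $r^2$. So $T\ne0$.

Substitute $t_r+y(x^r+\x^r)$ for $t_r$. This adds $y$ times a matrix of rank at most two, so the result has degree at most two in $y$. Each nonconstant factor $F$ of $T$ acquires positive degree in $y$, because $\sum_{r\in R}(x^r+\x^r)\,\partial F/\partial t_r\ne0$. Hence there are at most two irreducible factors. By Lemma~\ref{block} there are two if $(A,B)$ is nearly symmetric.

Now suppose that $T$ is reducible. Substituting $t_r+y$ for every $t_r$ adds $yJ$, where $J$ is the all-ones matrix, of rank one. So some irreducible factor $G$ is unchanged by this substitution. Let $\tau\in\Omega^R$ be a generic zero of $G$, so that $\C(\tau)$ has transcendence degree $|R|-1$. The matrix $M=(\tau_{|a-b|})$ satisfies $\det(M+yJ)=0$ for all $y$.

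Thus $M$ is singular and the entries of its adjugate sum to zero. If $M$ has corank one, the adjugate is the product of a right and a left kernel vector, and one of these has coordinate sum zero. If the corank is larger, such a kernel vector exists trivially. After exchanging $A$ and $B$ if necessary, we have a nonzero $u=\sum_au_az^a\in\Omega^A$ with
\[
u(1)=0,\qquad\sum_{a\in A}u_a\tau_{|a-b|}=0\quad(b\in B).
\]
Normalize one coefficient of $u$ to be $1$, and let $e$ be the transcendence degree of the field generated by the $u_a$. Then $e\le k-2$.

Put $\rho=u/\bar u$, and define $U,W,i,j,f$ as in Proposition~\ref{key}. A combination $\sum_bw_b\sum_au_at_{|a-b|}$ is the zero linear form exactly when $u\bar w+\bar uw=0$, that is, when $w\in W$. So $\tau$ satisfies $k-j$ independent linear equations over the field generated by the $u_a$. This gives
\[
|R|-1\le e+|R|-(k-j),\qquad\text{that is,}\qquad e+j\ge k-1 .
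\]
In particular $j\ge1$. The space $U$ contains $u$ and is defined over the field generated by the roots of $\rho$, so $e\le f+i-1$. Hence $i+j+f\ge k$, and Proposition~\ref{key} applies.
\end{proof}

Under \eqref{range}, the polynomial $s_{\lambda/\mu}(X)$ arises from the homogeneous polynomial $T(A,B)$ by setting $t_{N/2}=1$ and identifying the other variables with free generators of $\Lambda$. The diagonal term does not involve $t_{N/2}$, since $k\ge2$. So $t_{N/2}$ does not divide $T(A,B)$, and setting it to $1$ preserves the factorization into irreducibles. Theorem~\ref{main}(2) follows.\qed

\begin{example}\label{sharp}
Let $N=2n\ge4$ and $\lambda/\mu=(3^n,1^{n-1})/(1^{n-1})$. This shape is connected, and it misses each bound in \eqref{range} by one. The pair $A=B=\{2-n,2,3\}$ is not nearly symmetric, and yet
\[
s_{\lambda/\mu}(X)=\det\begin{pmatrix}t_0&1&0\\1&t_0&t_1\\0&t_1&t_0\end{pmatrix}=t_0\,(t_0^2-t_1^2-1).
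\]
\end{example}

\section{The straight case: Proofs of Theorems~\ref{straight} and \ref{generic}}\label{sec_straight}

Let $L=\{l_1>\dots>l_{2n}\}$ with $l_r=\lambda_r+2n-r$. Let $L^+$ consist of its $n$ largest elements and $L^-$ of the rest. Put
\[
S_p(x)=x^p-\x^p,\qquad C_q(x)=x^q+\x^q\quad(q>0),\qquad C_0=1,
\]
and $\Delta=\prod_{i<j}(C_1(x_i)-C_1(x_j))$. Write $a_I(x)=\det(x_i^{l})_{l\in I}$, and let $D$ be the determinant with rows $(x_i^{l_r})_r$ and $(\x_i^{l_r})_r$ for $1\le i\le n$. The bialternant formula and Laplace expansion give
\begin{equation}\label{D}
\pm\,s_\lambda(X)\,\Delta^2\prod_iS_1(x_i)=D=\sum_{L=I\sqcup J,\ |I|=n}\pm\,a_I(x)\,a_J(\x).
\end{equation}
We write $F\tp$ for the component of $F$ of highest total degree. Then $D\tp=\pm a_{L^+}(x)a_{L^-}(\x)$, and
\begin{equation}\label{top}
s_\lambda(X)\tp=s_{(\lambda_1,\dots,\lambda_n)}(x)\,s_{(\lambda_{n+1},\dots,\lambda_{2n})}(\x).
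\end{equation}

\subsection{Proof of Theorem~\ref{straight}}
Sufficiency is Theorem~\ref{family} and \eqref{af2} with $m=0$. For necessity, put $P=\{\alpha_r+n-r+1\}$ and $Q=\{\beta_r+n-r\}$ in case (1). In case (2) put $P=\{\alpha_r+n-r+\frac12\}$ and $Q=\{\beta_r+n-r+\frac12\}$. By Weyl's character formulas, either identity is equivalent to
\[
D=\pm\det(S_p(x_i))_{p\in P}\,\det(C_q(x_i))_{q\in Q}.
\]

On both sides, add up the coefficients of those monomials in which all $n$ exponents are positive. Expand $D$ along its $n$ pairs of rows, as in de Bruijn's formula \cite{dB}. The $2\times2$ minors are the $S_{l_r-l_s}(x_i)$, so the left side gives $n!$ times the Pfaffian whose entries above the diagonal are all $1$. This Pfaffian equals $1$.

Since $S_pC_q=S_{p+q}+S_{p-q}$ for $q>0$, the right side gives $\pm n!\det(\phi_{pq})$, where
\[
\phi_{p0}=1,\qquad \phi_{pq}=2[p>q]+[p=q]\quad(q>0).
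\]
So $\det(\phi_{pq})=\pm1$. A column with $q>0$ and $q\notin P$ would have only even entries. Therefore $Q\setminus\{0\}\subseteq P$. This says that $\beta=\alpha^{(i)}$ for some $i$ in case (1), and that $\beta=\alpha$ in case (2).

By sufficiency, $s_\lambda(X)=s_\kappa(X)$ with $\kappa=\langle\beta,\alpha\rangle$. Rajan \cite{Raj04} proved that a tensor product of nontrivial finite-dimensional irreducible representations of a complex simple Lie algebra determines its factors up to order. For $n\ge2$, apply this to \eqref{top} and $\mathfrak{sl}_n$. After complementing $\lambda$ if necessary, $\lambda-\kappa$ is constant on the first $n$ parts and constant on the last $n$ parts. For $n=1$ this is trivial. The two constants agree, by comparing degrees in \eqref{top}.\qed

\subsection{Proof of Theorem~\ref{generic}}
Suppose that all but at most one of the $l_r$ are congruent modulo $e$. If $x_1=\zeta x_2$ with $\zeta^e=1$, then row operations produce two rows of $D$ supported in one column, so $D=0$. By symmetry, $s_\lambda(X)$ is divisible by
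\[
\prod_{i<j}\frac{C_e(x_i)-C_e(x_j)}{C_1(x_i)-C_1(x_j)}\in\Lambda .
\]
This factor has degree $(e-1)(n-1)$ in $x_1$. It is proper, since $s_\lambda(X)$ has degree $\lambda_1-\lambda_{2n}\ge2(e-1)(n-1)-1$ in $x_1$.

For the converse, assume that there is no such $e$. Complementing $\lambda$ preserves the hypotheses and exchanges the roles of $L^+$ and $L^-$. Let $d^\pm$ be the greatest common divisor of the gaps of $L^\pm$. We use the theorem of Dvornicich and Zannier \cite{DZ}, see also \cite{Raj14}: for $n\ge3$, up to a monomial,
\begin{equation}\label{DZ}
a_{L^+}(x)=\Gamma^+\prod_{i<j}(x_i^{d^+}-x_j^{d^+}),
\end{equation}
where $\Gamma^+$ is constant or irreducible. Define $\Gamma^-$ from $a_{L^-}(\x)$ in the same way.

Given a homogeneous Laurent polynomial, take its leading coefficient in each variable in turn, until only the last two variables remain. We view the result as a function of their ratio $\theta$ and call it the \emph{edge}. Edges are multiplicative. Up to a monomial, the edge of $a_I(x)$ is $1-\theta^g$, where $g$ is the difference of the two smallest elements of $I$. For $a_I(\x)$ we take the two largest elements instead.

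Put $x'=(x_1,\dots,x_{n-1})$, $I_0=L^+\setminus\{l_n\}$ and $J_0=L^-\setminus\{l_{n+1}\}$. Let $Z^+$ be an irreducible factor of $a_{I_0}(x')$ whose edge vanishes at a primitive $g_{n-2}$-th root of unity. Comparing edges and using the hypothesis, we see that $Z^+$ divides none of
\begin{equation}\label{none}
a_{J_0}(\x'),\qquad a_{L^+\setminus\{l_r\}}(x')\quad(r<n),\qquad x_i^{d^\pm}-x_j^{d^\pm}.
\end{equation}
Choose a factor $Z^-$ of $a_{J_0}(\x')$ in the same way, using $g_{n+2}$.

Replace $x'$ by $x'/\varepsilon$. By Laplace expansion, $D$ is proportional to
\begin{equation}\label{eps}
\sum_{L=I\sqcup\{l_r,l_s\}\sqcup J}\pm\,\varepsilon^{(\Sigma I_0-\Sigma I)+(\Sigma J-\Sigma J_0)}\,\frac{a_I(x')\,a_J(\x')}{a_{I_0}(x')\,a_{J_0}(\x')}\,S_{l_r-l_s}(x_n),
\end{equation}
where $|I|=|J|=n-1$ and $\Sigma I$ is the sum of the elements of $I$. The term of order zero is $\pm S_{g_n}(x_n)$. Each of its roots $y_0$ is simple, so it lifts to a unique root $x_n=y(\varepsilon)\in\C(x')[[\varepsilon]]$ of \eqref{eps}.

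\begin{lem}\label{poles}
Let $y_0^2$ have order $e\ge2$. Then some coefficient of $y(\varepsilon)$ has a pole along $Z^+$ or $Z^-$. If $e=g_n$, then poles along both occur.
\end{lem}

\begin{proof}
We have $l_n\equiv l_{n+1}\pmod e$. Among the elements of $L$ outside this residue class, choose one closest to $\{l_n,l_{n+1}\}$. By symmetry we may assume that it is $l_r$ with $r<n$.

At $x_n=y_0$, only the terms of \eqref{eps} with an incongruent pair survive. They have order at least $l_r-l_n$. This order is attained by $I=L^+\setminus\{l_r\}$, $J=J_0$, and otherwise only by at most one term with $I=I_0$. By \eqref{none}, the former term has a pole along $Z^+$ and the latter does not. So the first nonzero coefficient of $y(\varepsilon)-y_0$ has a pole along $Z^+$.

Now let $e=g_n$. Terms with $I=I_0$ have no pole along $Z^+$. All other terms have order at least $g_{n-1}$, with equality only for $I=L^+\setminus\{l_{n-1}\}$, $J=J_0$. This term has a pole along $Z^+$, and $S_{g_{n-1}+g_n}(y_0)\ne0$ because $g_n\nmid g_{n-1}$. So the coefficient of $\varepsilon^{g_{n-1}}$ in $y(\varepsilon)$ has a pole along $Z^+$. The same argument applies to $Z^-$.
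\end{proof}

Suppose that $s_\lambda(X)=FG$ with $F,G\in\Lambda$ nonconstant. The component of $s_\lambda(X)$ of highest degree in $x'$ is a function of $x'$ times $S_{g_n}(x_n)/S_1(x_n)$. So the corresponding components of $F$ and $G$ have the form $F_1(x')F_2(x_n)$ and $G_1(x')G_2(x_n)$. If $F_2(y_0)=0$, then by Hensel's lemma the coefficients of $y(\varepsilon)$ have poles only along factors of $F_1$, and likewise for $G$.

The hypothesis gives $g_n>1$. Name the factors so that $F_2$ has a root $y_0$ with $y_0^2$ of order $g_n$. By Lemma~\ref{poles}, both $Z^+$ and $Z^-$ divide $F_1$.

Some monomial of $s_\lambda(X)$ has maximal total degree and also maximal degree in $x'$. Since degrees are additive, the same holds for $F$ and for $G$. So the component of $F\tp$ of highest degree in $x'$ is $F_1$ times a monomial, and similarly for $G$. By \eqref{DZ} and \eqref{none}, the only irreducible factor of $D\tp$ that can contribute $Z^+$ to this component is $\Gamma^+$, and $\Gamma^-$ does not contribute it. The same holds with the signs exchanged. Hence $\Gamma^+\Gamma^-$ divides $F\tp$, and $G\tp$ is a monomial times a product of factors $x_i-\zeta x_j$.

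\emph{Case 1: $G\tp$ is a monomial.} As $G\in\Lambda$ is nonconstant, this monomial is a multiple of $(x_1\cdots x_n)^h$ with $h>0$. Then $G_1$ is a monomial, while $G_2$ is invariant under inversion and has degree $h$. So $G_2$ has a root $y_0$, and the coefficients of its lift $y(\varepsilon)$ have no poles along $Z^\pm$. This contradicts Lemma~\ref{poles}.

\emph{Case 2: $G\tp$ vanishes on $H=\{x_1=\zeta x_2\}$.} By \eqref{top}, $\zeta\ne1$. By symmetry we may assume that the order $e$ of $\zeta$ divides $d^+$. We use $x_2,\dots,x_n$ as coordinates on $H$.

An alternant $a_I$ vanishes on $H$ exactly when $I$ lies in one class modulo $e$. The zero is then simple, since the derivative $\partial a_I=x_1\,\partial a_I/\partial x_1$ restricts to a confluent alternant, which has the same edge as $a_I$. (Here we use $n\ge4$.) If $a_I$ does not vanish on $H$, the edge of its restriction is a monomial times $1-\theta^g$, where $g$ is a difference of two elements of $I$.

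Let $l_j$ be the largest element of $L$ not congruent to $l_1$ modulo $e$, and put $I=I_0\cup\{l_j\}$ and $J=L\setminus I$. By assumption there is a second element not congruent to $l_1$. So neither $I$ nor $J$ lies in one class, and \eqref{D} gives
\[
(D|_H)\tp=\pm\,b,\qquad b=a_I(x)\,a_J(\x)\big|_H\neq0 .
\]
Let $\omega$ be a primitive $g_{n-1}$-th root of unity. Since $l_{n-1}\in I$ and $l_n\in J$, the hypothesis shows that the edge of $b$ does not vanish at $\omega$. The edge of $\partial a_{L^+}|_H$ has a simple zero there. Differentiating \eqref{DZ} and using $d^+<g_{n-1}$, we see that the edge of $\Gamma^+|_H$ vanishes at $\omega$ too.

If $F\tp|_H\ne0$, then $F\tp|_H$ divides $b$. Hence $\Gamma^+|_H$ divides $b$, which contradicts what we have just seen.

If $F\tp|_H=0$, then each of $a_{L^+}(x)$, $a_{L^-}(\x)$ and $F\tp$ has a simple zero along $H$, and $j=n+1$. Put $x_1=\zeta x_2(1+\delta)$ and replace all $x_i$ by $x_i/\varepsilon$. By \eqref{D}, $D$ is proportional to
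\[
\delta^2\bigl(b'+O(\delta)\bigr)\pm\varepsilon^{2g_n}\bigl(b+O(\delta)\bigr)+O(\varepsilon^{2g_n+1}),\qquad b'=\partial a_{L^+}(x)\,\partial a_{L^-}(\x)\big|_H .
\]
By Hensel's lemma, $F$ has a root $\delta\in\varepsilon\,\C(x_2,\dots,x_n)[[\varepsilon]]$, and this is also a root of $D$. Comparing lowest terms shows that $bb'$ is a square. But $g_{n-1}\nmid g_{n+1}$, so the edge of $bb'$ has a simple zero at $\omega$. This contradiction completes the proof.\qed

\end{document}
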